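\documentclass[12pt]{article}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Exact equivalences between moving detectors\\ and the locality of the Unruh effect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the ways in which motion can exactly imitate a change of temperature, for Unruh-DeWitt detectors coupled to a massless scalar field in four-dimensional Minkowski spacetime. We allow any number of detectors, arbitrary smooth worldlines, and any two distinct temperatures, one of which may be zero. We find that the Unruh effect belongs to a family of equivalences that exchange acceleration and temperature. A detector at rest at $t=0$, with proper acceleration $a\cosh\kappa t$ in a bath of temperature $\kappa/2\pi$, has the same coherence functions of all orders as one with proper acceleration $\kappa\cosh at$ in a bath of temperature $a/2\pi$. Up to time reversal there is exactly one further equivalence, which relates the acceleration $a\coth a\tau$ in the vacuum to a detector braking in a bath. We prove that this list is complete, and that every equivalence requires all detectors to lie on a single worldline. Hence, the second-order coherences of two separated detectors determine the temperature of the field, however the detectors move.
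\end{abstract}

\section{Introduction}

The record of a particle detector depends on its motion as well as on the state of the field. In the Unruh effect the two influences cannot be told apart: a detector with uniform acceleration $a$ in the vacuum behaves like a detector at rest in a bath of temperature $a/2\pi$ \cite{Unruh,DeWitt,review}. For a pointlike detector and a massless scalar field in four dimensions, this equivalence is exact.

Anastopoulos and Savvidou \cite{AS} asked whether it extends to correlations between detection events. They found that the second-order coherence of one uniformly accelerated detector equals that of a static detector in a bath. For two such detectors at a large transverse separation, they found that it differs from that of a static pair. They concluded that the Unruh effect is local, and later treated longitudinal separations too \cite{AS2}. Harvested entanglement also distinguishes a static pair in a bath from uniformly accelerated pairs \cite{SMM,LZY}, and from comoving pairs in de Sitter spacetime \cite{VM}.

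These comparisons fix the worldlines in advance. They leave open whether some other motion of two detectors in the vacuum could imitate a bath. Even for one detector, the studies of stationary motion \cite{GJMT} and of variable acceleration \cite{BV,Matsuda} compute the response along given paths, and do not classify the paths with equal responses.

A related question is whether the Unruh effect has a counterpart between two nonzero temperatures. Kolekar and Padmanabhan \cite{KP} found a symmetry between acceleration temperature and bath temperature for a bath of Unruh-mode particles. They left open the case of the ordinary thermal state. In that state a uniformly accelerated detector is not stationary \cite{CM}, and comparisons with particular vacuum trajectories have found only partial agreement \cite{CDDM}.

In this paper, we answer both questions for the detection statistics. We compare two arrangements of detectors at different temperatures, assuming nothing about the worldlines except that they are smooth and timelike. We find all cases in which the statistics agree. Besides the Unruh effect there are two kinds, both new to our knowledge. One exists between any two distinct temperatures and exchanges the roles of acceleration and temperature. The other is a second equivalence between a bath and the vacuum. In every case the agreement holds at all orders, and all detectors lie on one worldline. The locality observed in Ref.~\cite{AS} is therefore a property of all motions at all temperatures.

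The proof rests on the form of the thermal two-point function, which contains the spatial distance both algebraically and through an exponential. A theorem of Ax \cite{Ax} allows us to treat these two dependences separately, and this leaves very few possibilities.

We proceed as follows. In Sec.~2, we reduce the comparison of detection probabilities to a functional equation for the worldlines. In Sec.~3, we construct its solutions and prove that there are no others. In Sec.~4, we discuss the result and its scope.

\section{Probabilities for detectors moving in a heat bath}

This section defines the equivalence of two arrangements of detectors and expresses it in terms of the two-point function. We set $\hbar=c=k_B=1$ and use the signature $(+,-,-,-)$.

\subsection{Multi-time probabilities}

Let the field be in the Gaussian thermal state of temperature $\kappa/2\pi$, with $\kappa=0$ for the vacuum. Consider two events with time difference $\Delta t$ and spatial distance $r$ in the rest frame of the bath, and define
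\begin{equation}
K_\kappa(x,x')=\frac{2}{\kappa^2}\,\Phi(\kappa r)\,(\cosh\kappa\Delta t-\cosh\kappa r),
\qquad \Phi(\rho)=\frac{\rho}{\sinh\rho}, \label{K}
\end{equation}
with the limit $K_0=\Delta t^2-r^2$. The function $K_\kappa$ is real-analytic in the two events and has the sign of $K_0$. The Wightman function is $W=-1/(4\pi^2K_\kappa)$, with the prescription $\Delta t\to\Delta t-i0$ \cite{Weldon}. It differs from the vacuum Wightman function by a smooth function.

An {\em arrangement} consists of a value of $\kappa$ and of $N\geq1$ smooth, future-directed timelike curves $x_i(s)$. Each is parameterized by proper time on an open interval $I_i$, which may be arbitrarily short. As in Ref.~\cite{AS}, a detector has many independent subunits, so it can record more than one event. To leading order in the coupling, the probability that detectors $i_1,\ldots,i_n$ record energies $E_1,\ldots,E_n$ is
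\begin{equation}
P_n=\int\prod_{k=1}^n\left[ds_k\,ds_k'\,\bar h_k(s_k')h_k(s_k)\right]
\Big\langle{\cal A}\Big(\prod_k\hat\phi[x_{i_k}(s_k')]\Big)\,
{\cal T}\Big(\prod_k\hat\phi[x_{i_k}(s_k)]\Big)\Big\rangle . \label{Pn}
\end{equation}
Here ${\cal T}$ and ${\cal A}$ denote time ordering and anti-time ordering, and $h_k(s)=\chi_k(s)e^{iE_ks}$, where the real window $\chi_k$ localizes the $k$-th event. We have omitted positive factors that depend only on the construction of the detectors.

Eq.~(\ref{Pn}) is the formula of Ref.~\cite{AS}, except that we use smooth windows of compact support in place of Gaussians. We take the $n$ arcs on which the windows are supported to be pairwise disjoint, so that time ordering requires no renormalization. The coherence functions are normalized energy moments of the $P_n$.

Two arrangements $(\kappa;x_i)$ and $(\tilde\kappa;\tilde x_i)$ with the same intervals $I_i$ are called {\em equivalent} if their probabilities $P_n$ agree, for all $n$, all energies and all windows that are allowed in both.

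\subsection{Reduction to the two-point function}

Wick's theorem gives
\begin{equation}
P_2(h_1,h_2)-P_1(h_1)P_1(h_2)=|W(\bar h_1,h_2)|^2+|W_F(h_1,h_2)|^2, \label{wick}
\end{equation}
where $W$ and the time-ordered function $W_F$ are smeared along the two worldlines.\footnote{Eq.~(\ref{wick}) is non-negative. It does not reproduce the sub-Poissonian values obtained in Ref.~\cite{AS} after a long-window approximation, and we make no use of those values.}

Let two non-negative windows of unit integral shrink to events $x$ and $x'$ with $K_0(x,x')\neq0$. Then Eq.~(\ref{wick}) tends to $2W(x,x')^2$. (Short interactions were used to measure two-point functions in Refs.~\cite{RGM,PM}.) A timelike curve meets a light cone at most twice, so this limit can be taken in both arrangements for a dense set of pairs of times. By continuity, equality of $P_1$ and $P_2$ implies that
\begin{equation}
\big|K_\kappa(x_i(s),x_j(s'))\big|=\big|K_{\tilde\kappa}(\tilde x_i(s),\tilde x_j(s'))\big| \label{cross}
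\end{equation}
for all $i,j,s,s'$. Events on one worldline are timelike separated. Hence, each detector satisfies
\begin{equation}
K_\kappa(x(s),x(s'))=K_{\tilde\kappa}(\tilde x(s),\tilde x(s')). \label{single}
\end{equation}

Conversely, suppose that two worldlines satisfy Eq.~(\ref{single}). Along any smooth worldline, $W$ is the sum of the universal distribution $-1/[4\pi^2(s-s'-i0)^2]$ and a smooth function; see, for example, Ref.~\cite{Satz}. The two Wightman distributions therefore coincide. Both states are Gaussian, and time ordering along a worldline is ordering in proper time. It follows that all $P_n$ agree, for any number of detectors placed on corresponding arcs of these two worldlines.

We also need the short-time form of $K_\kappa$ for motion along the $z$ axis. Write $\dot z=\sinh\theta$, so that $\alpha=\dot\theta$ is the proper acceleration. For the events at proper times $\tau\pm\delta/2$, we show in the Appendix that
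\begin{equation}
\frac1{K_\kappa}=\frac1{\delta^2}-\frac{\alpha^2+\kappa^2}{12}
+\frac{\delta^2}{720}\left[3\alpha^4-\dot\alpha^2-3\alpha\ddot\alpha+\kappa^4(3+4\dot z^2)\right]+O(\delta^4). \label{short}
\end{equation}

\section{Equivalent arrangements at different temperatures}

We first construct solutions of Eq.~(\ref{single}). We then show that they exhaust the possibilities, first on short arcs of one worldline and then for a general arrangement. Throughout, $\Delta f=f(s)-f(s')$, and a prime refers to the second event.

\subsection{Exact equivalences}

\subsubsection{The exchange pair}

For $a,\kappa\geq0$, let $\Gamma(a,\kappa)$ be the worldline along the $z$ axis defined by
\begin{equation}
\dot t=\sqrt{1+a^2w^2},\qquad \dot z=aw,\qquad
\dot w=\sqrt{(1+a^2w^2)(1+\kappa^2w^2)}, \label{Gamma}
\end{equation}
with $t=w=0$ at $\tau=0$. Integrating $dt/dw$, we obtain $w=\kappa^{-1}\sinh\kappa t$. The proper acceleration is therefore
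\[
\alpha=a\cosh\kappa t .
\]
In particular, $\Gamma(a,0)$ is uniformly accelerated and $\Gamma(0,\kappa)$ is at rest. The time $t$ ranges over the real line, although the total proper time is finite if $a\kappa>0$.

We compare $x=\Gamma(a,\kappa)$ at temperature $\kappa/2\pi$ with $\tilde x=\Gamma(\kappa,a)$ at temperature $a/2\pi$. Suppose that $0<\kappa<a$, and set $\lambda=\kappa/a$ and $k=\sqrt{1-\lambda^2}$. The function $w(\tau)$ is the same for the two curves, and both $\kappa z$ and $a\tilde z$ have the derivative $a\kappa w$. We can thus choose the spatial origins so that $\kappa z=a\tilde z=\zeta$, with
\begin{equation}
\cosh\kappa t=k\cosh\zeta,\qquad
\lambda\cosh a\tilde t=k\sinh\zeta,\qquad
\sinh\kappa t=\lambda\sinh a\tilde t=\kappa w. \label{rel}
\end{equation}
Indeed, if $\zeta>0$ is defined by the first relation, then the second follows from the third, and differentiation gives $\dot\zeta=a\kappa w$.

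The addition formula for the hyperbolic cosine now yields $\cosh\kappa\Delta t-\lambda^2\cosh a\Delta\tilde t=k^2\cosh\Delta\zeta$, that is,
\begin{equation}
\frac{\cosh\kappa\Delta t-\cosh\Delta\zeta}{\kappa^2}
=\frac{\cosh a\Delta\tilde t-\cosh\Delta\zeta}{a^2}.
\end{equation}
Multiplication by $2\Phi(\Delta\zeta)$ gives Eq.~(\ref{single}), with $\tilde\kappa=a$. The two detectors are equivalent.

For $\kappa=0$, both sides of Eq.~(\ref{single}) equal $4a^{-2}\sinh^2(a\Delta\tau/2)$, and we recover the Unruh effect. We call $(\Gamma(a,\kappa),\Gamma(\kappa,a))$ the {\em exchange pair}, and its case $\kappa=0$ the {\em Unruh pair}.

\subsubsection{The braking pair}

There is a second solution with one detector in the vacuum. For $\tau>0$, consider the worldlines
\begin{align}
t-z&=\frac1a\ln\tanh\frac{a\tau}2, & t+z&=\frac1a\cosh a\tau &&\text{in the vacuum},\nonumber\\
\tilde t&=\frac1a\ln\sinh a\tau, & \tilde z&=\frac1a\ln\coth\frac{a\tau}2 &&\text{at temperature }a/2\pi. \label{brake}
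\end{align}
Both are parameterized by proper time. The first has acceleration $a\coth a\tau$. The second has acceleration $a/\sinh a\tau$: it comes in from infinity and approaches rest in the bath. As a curve, it is a limiting case of a family of mirror trajectories studied in Ref.~\cite{GAE}.

In units where $a=1$, and with $\zeta=\tilde z$, Eq.~(\ref{brake}) reads
\begin{equation}
e^{-\tilde t}=\sinh\zeta,\qquad t-z=-\zeta,\qquad t+z=\coth\zeta. \label{brake2}
\end{equation}
Since $\sinh^2\zeta+\sinh^2\zeta'-2\sinh\zeta\sinh\zeta'\cosh\Delta\zeta=\sinh^2\Delta\zeta$, we find
\begin{equation}
K_1(\tilde x,\tilde x')=\frac{\Delta\zeta\,\sinh\Delta\zeta}{\sinh\zeta\,\sinh\zeta'}
=-\Delta\zeta\,\Delta(\coth\zeta)=K_0(x,x'). \label{brakeK}
\end{equation}
These detectors are also equivalent. We call Eq.~(\ref{brake}) and its time reverse the {\em braking pairs}.

\subsubsection{The classification}

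Our main result is that nothing else can occur. By a symmetry of the state we mean an orthochronous Poincar\'e transformation if $\kappa=0$, and a time translation combined with a Euclidean isometry of space if $\kappa>0$.

\paragraph{Theorem.}
{\em For two arrangements $(\kappa;x_i)$ and $(\tilde\kappa;\tilde x_i)$ with $0\leq\kappa<\tilde\kappa$, the following statements imply one another.
\begin{enumerate}
\item The probabilities $P_1$ and $P_2$ agree.
\item The probabilities $P_n$ agree for all $n$.
\item After a symmetry of the state is applied to each arrangement, there are constants $c_i$ such that
\[
x_i(s)=\gamma(s+c_i),\qquad \tilde x_i(s)=\tilde\gamma(s+c_i)
\]
for all $i$ and all $s\in I_i$. Here $(\gamma,\tilde\gamma)$ is one fixed pair with $a=\tilde\kappa$. It is the exchange pair if $\kappa>0$, and the Unruh pair or a braking pair if $\kappa=0$.
\end{enumerate}}

We have shown that 3 implies 2, and 2 contains 1. It remains to derive 3 from Eqs.~(\ref{cross}) and (\ref{single}).

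\subsection{A single detector}

Here we prove that if Eq.~(\ref{single}) holds, then every interval of proper time contains a subinterval on which $(x,\tilde x)$ is an arc of one of the listed pairs, up to symmetries. By shrinking the interval, we may assume that each of the two spatial velocities either vanishes identically or has a component that never vanishes. In the latter case we call the detector moving. Its spatial path then has no self-intersections.

\subsubsection{Algebraic preliminaries}

We fix a time $s_0$ and replace smooth functions by their Taylor series at $s_0$. These belong to the field of formal Laurent series in $s-s_0$ with real coefficients; no convergence is assumed. Every non-constant element of this field is transcendental over $\mathbb R$. We use the following case of Theorem 3 of Ref.~\cite{Ax}.

\paragraph{Ax's theorem.}
{\em If the power series $f_1,\ldots,f_n$ are linearly independent over $\mathbb Q$ modulo constants, then $\mathbb R(f_1,\ldots,f_n,e^{f_1},\ldots,e^{f_n})$ has transcendence degree at least $n+1$ over $\mathbb R$.}

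\paragraph{Independence of exponentials.}
The next argument is a standard use of this theorem; compare Ref.~\cite{Kirby}. Let $F\supset\mathbb R$ be a field of Laurent series with finite transcendence degree, and let $F_+$ consist of its power series without constant term. For finite-dimensional $\mathbb Q$-subspaces $V\subset F_+$, Ax's theorem gives
\[
\dim V-{\rm trdeg}_F\,F(e^V)\leq{\rm trdeg}_{\mathbb R}\,F .
\]
Choose $V$ to maximize the integer on the left. Adding $n$ dimensions to $V$ must then raise the transcendence degree by $n$. Thus, there is a {\em countable} space $V$ with the following property.

\medskip\noindent
(E) If $f_1,\ldots,f_n\in F_+$ are linearly independent over $\mathbb Q$ modulo $V$, then $e^{f_1},\ldots,e^{f_n}$ are algebraically independent over $F(e^V)$.

\paragraph{Derivations.}
Now let $F$ be finitely generated over $\mathbb R$. Its $\mathbb R$-linear derivations $D$ form a finite-dimensional vector space over $F$, on which each $f\in F$ defines the linear form $df:D\mapsto Df$. Elements of $F$ are algebraically independent over $\mathbb R$ exactly when their differentials are linearly independent.

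An identity $\sum_jf_j(s)g_j(s')=0$, between functions with Taylor series in $F$, gives $\sum_jf_j\otimes g_j=0$ in $F\otimes_{\mathbb R}F$. This ring has no zero divisors, because it embeds in the field of iterated Laurent series in two variables. We may apply a derivation to either factor. We may also apply the homomorphism $f\otimes g\mapsto(e^{\delta D}f)g$, where $\delta$ is a formal parameter. It sends $\Delta f$ to $\delta\,Df+O(\delta^2)$.

For a detector moving along the $z$ axis in a bath, we write $\zeta=\kappa z$ and $\eta=\kappa t$. If $F$ contains $\zeta$, $e^\zeta$ and $e^\eta$, we define
\[
\xi=d\zeta,\qquad \omega=e^{-\zeta}d(e^\zeta),\qquad \nu=e^{-\eta}d(e^\eta).
\]
A general derivation need not obey the chain rule for the exponential. In fact, $\xi$ and $\omega$ are linearly independent, by Ax's theorem with $n=1$. The forms $\nu\pm\omega$ are nonzero, because $e^{\eta\pm\zeta}$ is not constant on a timelike curve. To leading order in $\delta$, the homomorphism above acts as
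\begin{equation}
\Delta\zeta\mapsto\delta\,\xi,\qquad
\sinh\Delta\zeta\mapsto\delta\,\omega,\qquad
2(\cosh\Delta\eta-\cosh\Delta\zeta)\mapsto\delta^2(\nu-\omega)(\nu+\omega), \label{lead}
\end{equation}
with the forms evaluated at $D$. Since $D$ is arbitrary, the resulting equations are identities between polynomials, to which unique factorization applies.

\subsubsection{Curved paths}

We first show that a moving detector at positive temperature must follow a straight line. This step uses only $\kappa\neq\tilde\kappa$, so it applies to either member of the pair. Suppose that $\kappa>0$ and that $\dot{\bf x}\times\ddot{\bf x}\neq0$ at $s_0$.

Let $F$ consist of all Laurent series that are algebraic over the field generated by $\mathbb R$, the coordinates of $x(s)$ and $\tilde x(s)$, and the functions $e^{\kappa t(s)}$ and $e^{\tilde\kappa\tilde t(s)}$. Choose $V$ as in (E), and write $F'=F(e^V)$.

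For each fixed $s'>s_0$, the function $\rho(s)=\kappa|{\bf x}(s)-{\bf x}(s')|$ has its Taylor series in $F$. Its derivative at $s_0$ is $-\kappa|\dot{\bf x}(s_0)|\cos\psi$, where $\psi$ is the angle between the tangent and the chord to ${\bf x}(s')$. This angle is continuous in $s'$, is nonzero for $s'$ close to $s_0$, and tends to zero as $s'\to s_0$. So $\dot\rho(s_0)$ takes uncountably many values, and we can fix $s'$ such that $\rho-\rho(s_0)\notin V$. By (E), $e^\rho$ is transcendental over $F'$.

For this $s'$, the left side of Eq.~(\ref{single}) is $R(e^\rho)$, where
\begin{equation}
R(X)=\frac{2\rho}{\kappa^2}\,\frac{2cX-X^2-1}{X^2-1},\qquad c=\cosh\kappa[t(s)-t(s')].
\end{equation}
The coefficients of $R$ lie in $F$. Since $c\neq\pm1$, its poles on the projective line are exactly $X=\pm1$. In particular, $R(e^\rho)$ is transcendental over $F'$. If $\tilde\kappa=0$, or if $\tilde x$ is at rest, the right side of Eq.~(\ref{single}) lies in $F$, which is a contradiction.

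Otherwise, Eq.~(\ref{single}) reads $R(e^\rho)=\tilde R(e^{\tilde\rho})$, with $\tilde R$ and $\tilde\rho$ defined in the same way. The two exponentials are then transcendental over $F'$ but algebraically dependent over it. By (E),
\[
e^\rho=Z^n,\qquad e^{\tilde\rho}=CZ^m,
\]
for integers $n>0$ and $m\neq0$. Here $Z=e^{\rho/n}$, and $C\in F'$ is a power series with positive constant term.

As $Z$ is transcendental over $F'$, the equation $R(Z^n)=\tilde R(CZ^m)$ is an identity of rational functions. Its two sides have the same poles, so $Z^{2n}=1$ and $C^2Z^{2m}=1$ have the same roots. Therefore $|m|=n$ and $C=1$. Both $\rho(s_0)$ and $\tilde\rho(s_0)$ are positive, so $m=n$, $\tilde\rho=\rho$ and $\tilde R=R$. But $R(0)=2\rho/\kappa^2$, and we obtain $\kappa=\tilde\kappa$, again a contradiction.

Hence, $\dot{\bf x}\times\ddot{\bf x}$ vanishes throughout the interval. From now on, we take each moving detector in a bath to move along the $z$ axis.

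\subsubsection{A bath and the vacuum}

Let $\kappa=0$, and choose units so that $\tilde\kappa=1$. The function $K_0(x(s),x(s'))$ determines the vacuum worldline up to a symmetry. To see this, note that it fixes all scalar products of the vectors $x(s)-x(s_0)$. Their span contains a timelike vector and is therefore non-degenerate. Two such families are related by an isometry of their spans, which extends to a Lorentz transformation. This transformation is orthochronous, because both curves are future-directed.

It thus suffices to identify $\tilde x$. If it is at rest, we have the Unruh pair. If it moves, we write $\zeta=\tilde z$ and $\eta=\tilde t$, and Eq.~(\ref{single}) becomes
\begin{equation}
(\Delta x\cdot\Delta x)\sinh\Delta\zeta=2\Delta\zeta\,(\cosh\Delta\eta-\cosh\Delta\zeta). \label{vac}
\end{equation}
Let $F$ be generated by the four coordinates of $x$ and by $\zeta,e^\zeta,e^\eta$. Eq.~(\ref{lead}) gives
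\[
(dx\cdot dx)\,\omega=\xi\,(\nu-\omega)(\nu+\omega).
\]
The form $\omega$ does not divide $\xi$, so it divides one of $\nu\pm\omega$. Then $\nu$ is proportional to $\omega$, and there is a derivation with $D\zeta=1$ and $De^\zeta=De^\eta=0$. Applying it to the first factor in Eq.~(\ref{vac}), we obtain
\begin{equation}
(Dx\cdot\Delta x)\sinh\Delta\zeta=\cosh\Delta\eta-\cosh\Delta\zeta. \label{vac2}
\end{equation}
Applying it next to the second factor gives $Dx\cdot(Dx)'=0$.

Write $Dx=\sum_jq_j\ell_j$, with constant vectors $\ell_j$ and with $q_j\in F$ linearly independent over $\mathbb R$. Then $\ell_i\cdot\ell_j=0$ for all $i,j$. Mutually orthogonal null vectors are parallel, so $Dx=q\ell$ for a single constant vector $\ell$. In Eq.~(\ref{vac2}), both the nonzero right side and the factor $(\ell\cdot\Delta x)\sinh\Delta\zeta$ are symmetric in the two events. Hence, $q\otimes1=1\otimes q$, and $q$ is constant. With $f=2q\,\ell\cdot x$, we have
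\begin{equation}
\Delta f\,\sinh\Delta\zeta=2(\cosh\Delta\eta-\cosh\Delta\zeta).
\end{equation}

We take $\zeta$ as the independent variable and expand this identity at the points $\zeta\pm\delta/2$. The orders $\delta^2$ and $\delta^4$ give
\[
f_\zeta=\eta_\zeta^2-1,\qquad
\tfrac12f_{\zeta\zeta\zeta}+2f_\zeta=\eta_\zeta\eta_{\zeta\zeta\zeta}+\eta_\zeta^4-1 .
\]
Eliminating $f$, we find
\begin{equation}
\eta_{\zeta\zeta}^2=(\eta_\zeta^2-1)^2. \label{ode}
\end{equation}
Since $s_0$ was arbitrary, the smooth function $\eta(\zeta)$ satisfies Eq.~(\ref{ode}) on the whole interval. The curve is timelike, so $|\eta_\zeta|>1$ and $\eta_{\zeta\zeta}$ has a fixed sign. Integration gives $\eta=\eta_0\mp\ln\sinh|\zeta-\zeta_0|$. By Eq.~(\ref{brake2}), this is the bath worldline of a braking pair.

\subsubsection{Two baths}

Let $0<\kappa<\tilde\kappa$. If one detector is at rest, it is equivalent to a uniformly accelerated detector in the vacuum. By Sec.~3.2.3, the other is then at rest or belongs to a braking pair. The constant term of Eq.~(\ref{short}) excludes both cases, since the temperatures differ and a braking detector has variable $\alpha^2$.

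So both detectors move, and Eq.~(\ref{single}) becomes
\[
\tilde\kappa^2\Delta\zeta\,(\cosh\Delta\eta-\cosh\Delta\zeta)\sinh\Delta\tilde\zeta
=\kappa^2\Delta\tilde\zeta\,(\cosh\Delta\tilde\eta-\cosh\Delta\tilde\zeta)\sinh\Delta\zeta .
\]
We let $F$ be generated by $\zeta,e^\zeta,e^\eta$ and their counterparts with tildes. Eq.~(\ref{lead}) gives
\begin{equation}
\tilde\kappa^2\,\xi\,(\nu-\omega)(\nu+\omega)\,\tilde\omega
=\kappa^2\,\tilde\xi\,(\tilde\nu-\tilde\omega)(\tilde\nu+\tilde\omega)\,\omega. \label{quartic}
\end{equation}
We claim that $\xi,\omega,\tilde\xi,\tilde\omega$ span a space of dimension two. There are three cases.

\medskip
1. The forms $\omega$ and $\tilde\omega$ are not proportional. Then $\omega$ divides one of $\nu\pm\omega$, so $\nu\propto\omega$. Likewise $\tilde\nu\propto\tilde\omega$. Eq.~(\ref{quartic}) reduces to $\xi\omega\propto\tilde\xi\tilde\omega$, and the claim follows.

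\medskip
2. We have $\omega\propto\tilde\omega$ and $\xi\propto\tilde\xi$. The claim is immediate.

\medskip
3. We have $\omega\propto\tilde\omega$, but $\xi$ and $\tilde\xi$ are not proportional. After cancelling $\omega$, we see that $\xi$ is proportional to one of $\tilde\nu\pm\tilde\omega$, and $\tilde\xi$ to one of $\nu\pm\omega$. The two remaining factors are proportional to a common form $\mu$. All factors then lie in the span of $\mu$ and $\omega$.

\medskip
It follows that $\mathbb R(\zeta,\tilde\zeta,e^\zeta,e^{\tilde\zeta})$ has transcendence degree two. By Ax's theorem with $n=2$, the Taylor series of $\zeta$ and $\tilde\zeta$ are proportional modulo constants. Thus, the derivative of $\dot{\tilde z}/\dot z$ vanishes at every $s_0$. After a reflection, $\dot{\tilde z}=\lambda\dot z$ with a constant $\lambda>0$.

We now use Eq.~(\ref{short}). With $p=\dot z$, equality of the constant terms gives
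\[
\tilde\kappa^2-\kappa^2=\alpha^2-\tilde\alpha^2=\frac{(1-\lambda^2)\,\dot p^2}{(1+p^2)(1+\lambda^2p^2)} .
\]
Hence, $\lambda<1$ and $\dot p\neq0$. Reflecting both curves if necessary, we take $\dot p>0$. Define
\[
A=\sqrt{\frac{\tilde\kappa^2-\kappa^2}{1-\lambda^2}},\qquad B=\lambda A,\qquad w=\frac pA .
\]
Then $\dot w^2=(1+A^2w^2)(1+B^2w^2)$. Up to translations, the worldlines are corresponding arcs of $\Gamma(A,B)$ and $\Gamma(B,A)$. Along the first,
\[
\alpha=A\sqrt{1+B^2w^2},\qquad
\dot\alpha=AB^2w\sqrt{1+A^2w^2},\qquad
\ddot\alpha=B^2(1+2A^2w^2)\,\alpha,
\]
and the square bracket in Eq.~(\ref{short}) equals
\begin{equation}
3(A^4-A^2B^2+\kappa^4)+4A^2(\kappa^4-B^4)w^2-4A^4B^4w^4 .
\end{equation}
For the second, we exchange $A$ and $B$ and replace $\kappa$ by $\tilde\kappa$. Since $w$ is not constant, the two polynomials must coincide:
\[
\kappa^4-B^4=\tilde\kappa^4-A^4,\qquad A^2(\kappa^4-B^4)=B^2(\tilde\kappa^4-A^4).
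\]
As $A>B$, we obtain $A=\tilde\kappa$ and $B=\kappa$. This is the exchange pair, and the claim of Sec.~3.2 is proved.

\subsection{Several detectors}

By Sec.~3.2, a dense subset of each interval $I_i$ is covered by arcs of the listed pairs. So far, different arcs could have unrelated positions, orientations and types. We now use Eq.~(\ref{cross}) to show that they all belong to one pair.

We choose a reference arc, taking it to be of braking type if there is any such arc. We bring it to standard position and extend it to the full pair $(\gamma,\tilde\gamma)$. Let $y$ and $\tilde y$ be corresponding events on any other arc, of the same detector or of another. Eq.~(\ref{cross}) and real analyticity in $\tau$ imply that
\begin{equation}
K_\kappa(\gamma(\tau),y)=\epsilon\,K_{\tilde\kappa}(\tilde\gamma(\tau),\tilde y) \label{glue}
\end{equation}
along the full pair, with a sign $\epsilon=\pm1$ that is independent of $\tau$. We will show that $y=\gamma(\tau_0)$ and $\tilde y=\tilde\gamma(\tau_0)$ for some $\tau_0$. We denote the time coordinates of $y$ and $\tilde y$ by $t_0$ and $\tilde t_0$.

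In a bath, the scaled distance from a fixed point to the point $\zeta$ of the axis has the form $\rho=\sqrt{(\zeta-\zeta_0)^2+b^2}$. As functions of complex $\zeta$, $\cosh\rho$ is entire and $\Phi(\rho)$ is meromorphic, with simple poles exactly at
\begin{equation}
\zeta_0\pm i\sqrt{b^2+n^2\pi^2},\qquad n=1,2,\ldots. \label{poles}
\end{equation}

\paragraph{The exchange pair with $\kappa>0$.}
With $\lambda=\kappa/\tilde\kappa$, Eq.~(\ref{glue}) reads
\[
\Phi(\rho)\,[\cosh\kappa(t-t_0)-\cosh\rho]
=\epsilon\lambda^2\,\Phi(\tilde\rho)\,[\cosh\tilde\kappa(\tilde t-\tilde t_0)-\cosh\tilde\rho].
\]
We assume $t_0\neq0$, which omits at most one event of each detector. Under $\tau\to-\tau$, the function $\zeta$ is even, while $t$ and $\tilde t$ are odd. By Eq.~(\ref{rel}), the odd part of the equation gives
\[
\Phi(\rho)\sinh\kappa t_0=\epsilon\lambda\,\Phi(\tilde\rho)\sinh\tilde\kappa\tilde t_0 .
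\]
Comparing the poles (\ref{poles}), we see that $\zeta_0$ and $b$ are the same on both sides. Thus $\rho=\tilde\rho$ and $\sinh\kappa t_0=\epsilon\lambda\sinh\tilde\kappa\tilde t_0$. The even part becomes
\[
(1-\epsilon\lambda^2)\cosh\rho=k\cosh\kappa t_0\cosh\zeta-\epsilon\lambda k\cosh\tilde\kappa\tilde t_0\sinh\zeta .
\]
So $\cosh\rho$ is a linear combination of $e^{\pm\zeta}$. Being even in $\zeta-\zeta_0$, it equals $\cosh b\,\cosh(\zeta-\zeta_0)$, and the limit $\zeta\to\infty$ forces $b=0$. Comparison of coefficients then gives
\[
(1-\epsilon\lambda^2)\cosh\zeta_0=k\cosh\kappa t_0,\qquad
(1-\epsilon\lambda^2)\sinh\zeta_0=\epsilon\lambda k\cosh\tilde\kappa\tilde t_0 .
\]
The difference of the squares is $(1-\epsilon\lambda^2)^2=(1-\lambda^2)^2$, so $\epsilon=1$. The coordinates $t_0,\tilde t_0,\zeta_0$ therefore satisfy Eq.~(\ref{rel}), as required.

\paragraph{A braking pair.}
We set $\tilde\kappa=1$. By time reversal, it suffices to treat Eq.~(\ref{brake2}). Let $y$ have null coordinates $u_0=t_0-z_0$ and $v_0=t_0+z_0$, and distance $d$ from the axis. With $\rho$ referring to $\tilde y$, Eq.~(\ref{glue}) is the meromorphic identity
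\begin{equation}
\epsilon\left[(\zeta+u_0)(v_0-\coth\zeta)-d^2\right]
=\Phi(\rho)\left[e^{\tilde t_0}\sinh\zeta+\frac{e^{-\tilde t_0}}{\sinh\zeta}-2\cosh\rho\right]. \label{glueb}
\end{equation}
The left side has at most simple poles, all in $i\pi\mathbb Z$. At any point $\zeta_n$ of Eq.~(\ref{poles}) outside $i\pi\mathbb Z$, the bracket on the right must vanish. This means that
\begin{equation}
e^{\tilde t_0}\sinh\zeta_n=(-1)^n. \label{cancel}
\end{equation}
If $b>0$, then ${\rm Im}\,\zeta_n\notin\pi\mathbb Z$ for large $n$, and $\sinh\zeta_n$ is not real. Hence, $b=0$. We cannot also have $\zeta_0=0$, because the right side of Eq.~(\ref{glueb}) would then have a double pole at $i\pi$.

Eq.~(\ref{cancel}) now gives $e^{-\tilde t_0}=\sinh\zeta_0$, so $\tilde y$ lies on $\tilde\gamma$. By Eq.~(\ref{brakeK}), the right side of Eq.~(\ref{glueb}) equals $(\zeta-\zeta_0)(\coth\zeta_0-\coth\zeta)$. The functions $1$, $\zeta$, $\coth\zeta$ and $\zeta\coth\zeta$ are linearly independent. Therefore $\epsilon=1$, $u_0=-\zeta_0$, $v_0=\coth\zeta_0$ and $d=0$, so $y$ is the corresponding event of $\gamma$.

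\paragraph{The Unruh pair.}
Again we set $\tilde\kappa=1$, so that $\gamma=(\sinh\tau,0,0,\cosh\tau)$ and $\tilde\gamma=(\tau,0,0,0)$. By our choice of reference arc, the other arc is also of Unruh type. Thus $\tilde y$ stays at a fixed distance $\rho$ from $\tilde\gamma$, and $\tilde t_0$ is a proper time along that arc. Write $y=(t_0,{\bf d},z_0)$. The coefficients of $\sinh\tau$ and $\cosh\tau$ in Eq.~(\ref{glue}) give
\[
t_0=\epsilon\,\Phi(\rho)\sinh\tilde t_0,\qquad z_0=\epsilon\,\Phi(\rho)\cosh\tilde t_0 .
\]
By continuity, $\epsilon$ is constant along the arc. The normalization of the four-velocity of $y$ is then $1=\Phi(\rho)^2-|\dot{\bf d}|^2$. Since $\Phi(\rho)<1$ for $\rho>0$, we must have $\rho=0$. The constant term of Eq.~(\ref{glue}) is now $-2-|{\bf d}|^2=-2\epsilon$. Hence, $\epsilon=1$ and ${\bf d}=0$, as required.

\medskip

In all three cases, $(x_i(s),\tilde x_i(s))$ lies on the curve $\tau\mapsto(\gamma(\tau),\tilde\gamma(\tau))$ for a dense set of $s\in I_i$. This curve is a closed subset of $\mathbb R^8$, because it is a smooth graph over the whole $\tilde t$ axis. The statement therefore holds for every $s$, with a smooth increasing function $\tau(s)$. Both parameters are proper times, so $\tau=s+c_i$. This completes the proof of the theorem.

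\subsection{Relation to the symmetry of Kolekar and Padmanabhan}

Ref.~\cite{KP} compares uniform acceleration $a$ at temperature $\kappa/2\pi$ with uniform acceleration $\kappa$ at temperature $a/2\pi$. It finds equal reduced density matrices when the bath consists of Unruh-mode particles, and notes that this may fail for the ordinary thermal state.

For detection statistics in the ordinary thermal state, it does fail when $a$ and $\kappa$ are positive and unequal. No worldline in our list has constant nonzero acceleration at a positive temperature. A uniformly accelerated detector in a bath is thus not equivalent to any detector at another temperature.

The symmetry is nonetheless exact when the two hyperbolas are replaced by $\Gamma(a,\kappa)$ and $\Gamma(\kappa,a)$, and the theorem shows that no other replacement works. These curves have the accelerations $a$ and $\kappa$ at the instant when they are at rest in their baths. Away from that instant, both accelerations grow, in such a way that $\alpha^2+\kappa^2=\tilde\alpha^2+a^2$ at equal proper times.

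\section{Conclusions}

We have classified the arrangements of Unruh-DeWitt detectors that give the same records at two different temperatures. Up to symmetries, there is exactly one pair of worldlines for any two distinct positive temperatures. Between a bath and the vacuum there are three: the Unruh pair, the braking pair, and its time reverse. Agreement of the one- and two-event probabilities forces agreement at all orders. Exact equivalence therefore requires neither uniform acceleration nor stationarity, nor that one of the states be the vacuum.

It does require a single worldline. If the detectors of an arrangement do not all lie on one timelike curve, then no motion at any other temperature reproduces their statistics. In particular, the accelerated pair of Ref.~\cite{AS} differs from every pair in every heat bath, for any nonzero separation and over arbitrarily short intervals of observation. Likewise, no motion in the vacuum imitates two separated static detectors in a bath. One detector already determines the temperature unless it follows a listed curve. This covers, for example, circular motion and inertial drift through a bath.

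The theorem concerns exact equality of probabilities, for identical detectors that measure proper time and whose windows can be varied. It does not estimate the number of events needed to distinguish two nearby arrangements. It is also specific to the massless scalar field in four dimensions; for massive fields or in other dimensions, even the two responses of the Unruh pair generally differ \cite{ABGG}. A quantitative version, showing that nearly equal statistics force the worldlines to be close to a listed pair, remains an open problem.

\begin{appendix}
\section{The short-time expansion}

We derive Eq.~(\ref{short}). Let $u=t-z$ and $v=t+z$. For motion along the $z$ axis, Eq.~(\ref{K}) can be written as
\[
\frac1{K_\kappa}=\frac{\kappa}{2}\,\frac{\coth(\kappa\Delta u/2)-\coth(\kappa\Delta v/2)}{\Delta v-\Delta u}.
\]
Using $\frac\kappa2\coth\frac{\kappa x}2=\frac1x+\frac{\kappa^2x}{12}-\frac{\kappa^4x^3}{720}+\ldots$, we obtain
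\begin{equation}
\frac1{K_\kappa}=\frac1{\Delta u\,\Delta v}-\frac{\kappa^2}{12}
+\frac{\kappa^4}{720}\left[(\Delta u)^2+\Delta u\,\Delta v+(\Delta v)^2\right]+O(\delta^4). \label{A1}
\end{equation}
Since $\dot v=e^\theta$ and $\dot u=e^{-\theta}$, the square bracket is $\delta^2(1+2\cosh2\theta)=\delta^2(3+4\dot z^2)$ to leading order. Expanding about the midpoint, we have
\[
\Delta v=\delta e^\theta\left[1+\frac{\delta^2}{24}(\dot\alpha+\alpha^2)
+\frac{\delta^4}{1920}(\dddot\alpha+4\alpha\ddot\alpha+3\dot\alpha^2+6\alpha^2\dot\alpha+\alpha^4)+O(\delta^6)\right],
\]
and $\Delta u$ follows by reversing the signs of $\theta$ and $\alpha$. Their product is
\[
\Delta u\,\Delta v=\delta^2\left[1+\frac{\alpha^2\delta^2}{12}
+\frac{\delta^4}{720}(2\alpha^4+\dot\alpha^2+3\alpha\ddot\alpha)+O(\delta^6)\right].
\]
Hence,
\[
\frac1{\Delta u\,\Delta v}=\frac1{\delta^2}-\frac{\alpha^2}{12}
+\frac{\delta^2}{720}(3\alpha^4-\dot\alpha^2-3\alpha\ddot\alpha)+O(\delta^4),
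\]
and substitution into Eq.~(\ref{A1}) gives Eq.~(\ref{short}).
\end{appendix}

\end{document}
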